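\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\let\phi=\varphi
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\core}{core}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Codegree conditions for monochromatic tight cycles]
{Codegree conditions for monochromatic tight cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schelp conjectured that graphs with minimum degree above $3n/4$ contain
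monochromatic paths as long as those guaranteed in $K_n$. Balogh, Bar\'at,
Gerbner, Gy\'arf\'as, and S\'ark\"ozy made a similar conjecture for partitions
into two monochromatic cycles. Both conjectures are known for large graphs.
We solve the asymptotic versions of both problems for hypergraphs of every
uniformity.

We prove that every red/blue colouring of an $n$-vertex $k$-uniform hypergraph
with minimum codegree $(3/4+o(1))n$ contains a monochromatic tight cycle on
$(k/(k+1)-o(1))n$ vertices, as well as a red and a blue tight cycle that are
disjoint and together cover $n-o(n)$ vertices. For complete hypergraphs this is
due to Pfenninger. In both statements the constant $3/4$ is optimal for
every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Gerencs\'er and Gy\'arf\'as~\cite{GG} proved that every red/blue colouring of
the edges of $K_n$ contains a monochromatic path on at least $2n/3$ vertices.
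Confirming a conjecture of Lehel, Bessy and Thomass\'e~\cite{BT} showed that
the vertices can always be partitioned into a red and a blue cycle, where
degenerate cycles are allowed. Neither result needs all the edges of $K_n$.

Schelp~\cite{Schelp} conjectured that minimum degree above $3n/4$ suffices for
the first one. This was shown asymptotically by Gy\'arf\'as and
S\'ark\"ozy~\cite{GS} and by Benevides, \L uczak, Scott, Skokan, and
White~\cite{BLSSW}, and exactly for large $n$ by Balogh, Kostochka, Lavrov, and
Liu~\cite{BKLL}. Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and
S\'ark\"ozy~\cite{BBGGS} conjectured the same bound for the second result and
proved an approximate version. After work of DeBiasio and Nelsen~\cite{DN},
Letzter~\cite{Letzter} proved their conjecture for large $n$. We study the
hypergraph case of these two questions.

Let $H=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. A sequence of
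distinct vertices is a \emph{tight path} if any $k$ consecutive ones form an
edge. A \emph{tight cycle} is defined in the same way for a cyclic sequence of
more than $k$ vertices, and its \emph{length} is the number of its vertices.
We also regard the empty set as a cycle of either colour. For a $(k-1)$-set $f$
we write $f+v$ for $f\cup\{v\}$, and we call $v$ a \emph{neighbour} of $f$ if
$f+v\in E$. The number of neighbours is the \emph{codegree} of $f$, and
$\delta_{k-1}(H)$ denotes the minimum codegree. A hypergraph is \emph{coloured}
if each of its edges is red or blue.

Haxell, \L uczak, Peng, R\"odl, Ruci\'nski, and Skokan~\cite{HLPRRS} found the
asymptotics of the Ramsey numbers of $3$-uniform tight cycles. Bustamante,
H\`an, and Stein~\cite{BHS} proved an approximate form of Lehel's conjecture for
$3$-graphs, and Lo and Pfenninger~\cite{LP1,LP2} obtained results of both kinds
for $4$-graphs. Pfenninger~\cite{Pf} then showed for all $k$ that every coloured
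complete $k$-graph on $n$ vertices contains
\begin{enumerate}[label=(\Alph*)]
\item\label{it:A} a monochromatic tight cycle of length at least
$\big(\frac{k}{k+1}-o(1)\big)n$, and
\item\label{it:B} a red and a blue tight cycle that are vertex disjoint and
together cover $n-o(n)$ vertices.
\end{enumerate}
The constant in~\ref{it:A} is optimal, as one sees by making an edge red
exactly if it meets a fixed set of $n/(k+1)$ vertices. The questions of Schelp
and of Balogh et al.\ thus take the following form.

\begin{problem}\label{prob:main}
For which $d$ do~\ref{it:A} and~\ref{it:B} hold in every coloured $n$-vertex
$k$-graph $H$ with $\delta_{k-1}(H)\ge dn$?
\end{problem}

The proofs cited above work in almost complete hypergraphs. As far as we know,
no $d<1$ was known to suffice for any $k\ge3$. The following variant of the
extremal graph for Schelp's conjecture shows that $d\ge3/4$ is necessary.

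\begin{example}\label{ex:lower}
Let $j=\lfloor k/2\rfloor$ and fix a rational $0<\eta<1/(2k+2)$. Set
$x=1/2+\eta$ for even $k$ and $x=1/2-\eta$ for odd $k$. Take $X,Y\subseteq V$
with $|X|=|Y|=xn$ and $|X\cap Y|=n/4$. For a $k$-set $e$ put $a=|e\cap X|-j$ and
$b=|e\cap Y|-j$, and let $e$ be an edge unless $a=b=0$. Apart from its own
vertices, a $(k-1)$-set misses at most one of the four cells of the Venn diagram
of $X$ and $Y$. Hence $\delta_{k-1}(H)\ge(3/4-2\eta)n-k$. We split the edges into
\begin{align*}
R_+&=\{a+b\ge1,\ a\ge b\}, & B_+&=\{a+b\ge1,\ a<b\},\\
R_-&=\{a+b\le0,\ a\le b\}, & B_-&=\{a+b\le0,\ a>b\},
\end{align*}
and we colour $R_\pm$ red and $B_\pm$ blue. We have $\pm a\ge1$ on $R_\pm$ and
$\pm b\ge1$ on $B_\pm$. Since $a$ and $b$ change by at most one between
consecutive edges, a monochromatic tight cycle stays in one of these four sets.
So its length is at most $kxn/(j+1)$ or at most $k(1-x)n/(k-j+1)$. As
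$j<(k+1)x<j+1$, assertion~\ref{it:A} fails.

For two cycles as in~\ref{it:B}, the average of $(a,b)$ over all their edges
would tend to $(t,t)$, where $t=kx-j\in(0,1/2)$. However, this point violates
each of the inequalities
\begin{align*}
a+b&\ge1\ \text{ on } R_+\cup B_+, &
4k(a-b)+a+b&\ge1\ \text{ on } R_+\cup B_-,\\
a+b&\le0\ \text{ on } R_-\cup B_-, &
4k(a-b)+a+b&\le0\ \text{ on } R_-\cup B_+.
\end{align*}
So~\ref{it:B} fails as well.
\end{example}

We show that $3/4$ is the threshold for both parts of Problem~\ref{prob:main},
and that the codegree condition is needed only for most sets. Call an $n$-vertex
$k$-graph \emph{$(\rho,d)$-thick} if all but at most $\rho n^{k-1}$ of the
$(k-1)$-sets have codegree at least $dn$.

\begin{theorem}\label{thm:schelp}
For all $k\ge3$ and $\eps>0$ there are $\rho>0$ and $n_0$ such that in every
coloured $(\rho,3/4+\eps)$-thick $k$-graph on $n\ge n_0$ vertices one of the two
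colours contains a tight cycle of length $\ell$ for every multiple $\ell$ of $k$
with $2k\le\ell\le\big(\frac{k}{k+1}-\eps\big)n$.
\end{theorem}

In particular, $(1+1/k+o(1))\ell$ vertices force a monochromatic tight path on
$\ell$ vertices in these hypergraphs, just as in complete ones.

\begin{theorem}\label{thm:lehel}
For all $k\ge3$ and $\eps>0$ there are $\rho>0$ and $n_0$ such that every
coloured $(\rho,3/4+\eps)$-thick $k$-graph on $n\ge n_0$ vertices contains a red
and a blue tight cycle that are vertex disjoint and together cover at least
$(1-\eps)n$ vertices.
\end{theorem}

We build the cycles with the connecting strategy of Ara\'ujo, Piga, and
Schacht~\cite{APS}. They join \emph{connectable} ends by passing to the dense
sets of tuples that can be reached from them. They then show that any two dense
sets are joined by many short walks, and they use blow-ups of these walks to
obtain tight paths with the right orientation. In their uniformly dense
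hypergraphs this works for all dense sets. In a colour class it does not, so we
cut the colours into pieces inside which it does. The new difficulty is to find
one or two pieces that have enough room for the cycles.

The paper is organised as follows. In Section~\ref{sec:method} we state the
\emph{Matching Lemma}, the \emph{Partition Lemma}, and the \emph{Cycle Lemma},
and we derive both theorems from them. Section~\ref{sec:prelim} contains some
tools and the proof of the Partition Lemma. The Matching Lemma is proved in
Sections~\ref{sec:tree} and~\ref{sec:matching}, and the Cycle Lemma in
Sections~\ref{sec:connecting} and~\ref{sec:cycles}. Section~\ref{sec:remarks}
lists some questions that we leave open.

\section{Connected Matching Method}\label{sec:method}

From now on $k\ge3$ is fixed, and all constants may depend on it.
\L uczak~\cite{Luczak} observed that the search for a long cycle can often be
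reduced to the search for a large matching in one component. We use this idea
in the dual language of fractional covers. For $w\colon V\to[0,1]$ and a set or
tuple $e$ of vertices, the \emph{weight} of $e$ is $w(e)=\sum_{v\in e}w(v)$.

\begin{dfn}
Two $k$-sets are \emph{adjacent} if they share exactly $k-1$ vertices. A
\emph{component} of a coloured $k$-graph is a maximal set of edges of one colour
that is connected under adjacency. A \emph{cover} of a set $K$ of edges is a
function $w\colon V\to[0,1]$ with $w(e)\ge1$ for all $e\in K$. Its \emph{size}
is $w(V)$.
\end{dfn}

The first lemma is the main step, and it is here that the constant $3/4$ is used.

\begin{lemma}[Matching Lemma]\label{lem:matching}
For every $\gamma>0$ there is an $m_0$ such that every coloured $k$-graph $H$ on
$m\ge m_0$ vertices with $\delta_{k-1}(H)>3m/4$ has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
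\item\label{it:one} Some component has no cover of size at most
$\big(\frac1{k+1}-\gamma\big)m$.
\item\label{it:two} Some union of at most one red and at most one blue component
has no cover of size less than $m/k-2$.
\end{enumerate}
\end{lemma}

To embed long cycles we need a more robust notion of connectivity, which also
keeps track of the order of the vertices.

\begin{dfn}
Let $H$ be a coloured $k$-graph on $n$ vertices. An \emph{ordered edge} is a
$k$-tuple whose entries form an edge. Let $\Gamma$ be the graph on the ordered
edges in which two of them are joined if they have the same colour and differ in
exactly one coordinate. A monochromatic set $\cC$ of ordered edges is
\emph{$\eta$-linked} if every partition $\cC=A\cup B$ satisfies
\[
e_\Gamma(A,B)\ge\eta\,\frac{|A||B|}{n^{k-1}}\,.
\]
\end{dfn}

\begin{lemma}[Partition Lemma]\label{lem:partition}
For every $\eta>0$ the ordered edges of a coloured $n$-vertex $k$-graph can be
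partitioned into $\eta$-linked classes such that at most $\eta n^{k+1}$ edges of
$\Gamma$ join different classes.
\end{lemma}

Inside a linked class the strategy of~\cite{APS} applies, and it leads to the
third lemma.

\begin{lemma}[Cycle Lemma]\label{lem:cycle}
For all $\gamma,\eta,\rho\in(0,1)$ there is an $n_0$ such that the following
holds for every $\mu\in[0,1/k]$ and every coloured $k$-graph $H=(V,E)$ on
$n\ge n_0$ vertices. Let $\cC_1$ and $\cC_2$ be $\eta$-linked sets, possibly
empty. Suppose that for every $w\colon V\to[0,1]$ with $w(V)\le\mu n$ at least
$\rho n^k$ members of $\cC_1\cup\cC_2$ have weight less than $1$.

Then there are two vertex disjoint tight cycles, in the colours of $\cC_1$ and
$\cC_2$ respectively, that cover at least $(k\mu-\gamma)n$ vertices. If $\cC_2$
is empty, then the colour of $\cC_1$ contains a tight cycle of length $\ell$ for
every multiple $\ell$ of $k$ with $2k\le\ell\le(k\mu-\gamma)n$.
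\end{lemma}

We apply the Matching Lemma to a random set of boundedly many vertices. Such
samples were used in place of hypergraph regularity by Lang and
Sanhueza-Matamala~\cite{LS}.

\begin{proof}[Proof of Theorems~\ref{thm:schelp} and~\ref{thm:lehel}]
We may assume $\eps<1/4$. Let $\gamma=\eps/(2k+1)$. Set $\mu=\frac1{k+1}-2\gamma$
for Theorem~\ref{thm:schelp} and $\mu=\frac1k-2\gamma$ for
Theorem~\ref{thm:lehel}. Choose $m$ sufficiently large in terms of $\eps$, put
\[
\eta=m^{-k-2}\qquad\text{and}\qquad\rho=m^{-5k-3},
\]
and let $n$ be sufficiently large. Given $H=(V,E)$, we fix a partition as in
Lemma~\ref{lem:partition}. A class is \emph{large} if it has at least
$m^{-2k-1}n^k$ members, and \emph{small} otherwise.

For Theorem~\ref{thm:schelp}, a \emph{selection} is a large class or the empty
set. For Theorem~\ref{thm:lehel}, it is a union of at most one large red class
and at most one large blue class. There are at most $4m^{4k+2}$ selections. If
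one of them satisfies the assumption of Lemma~\ref{lem:cycle}, then we are done.
So suppose that every selection $\cF$ has a function $w_\cF\colon V\to[0,1]$ with
$w_\cF(V)\le\mu n$ for which fewer than $\rho n^k$ members of $\cF$ have weight
less than $1$.

Let $S$ consist of $m$ independent, uniformly random vertices. We claim that with
positive probability
\begin{enumerate}[label=(\roman*)]
\item\label{it:s1} the $m$ vertices are distinct and $\delta_{k-1}(H[S])>3m/4$,
\item\label{it:s2} no edge of $\Gamma$ between different classes has all its
$k+1$ vertices in $S$,
\item\label{it:s3} no small class has two disjoint members inside $S$,
\item\label{it:s4} $w_\cF(S)\le(\mu+\gamma/2)m$ for every selection $\cF$, and
\item\label{it:s5} $w_\cF(e)\ge1$ for every selection $\cF$ and every $e\in\cF$
inside $S$.
\end{enumerate}
By Hoeffding's inequality, \ref{it:s1} fails with probability at most
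$m^2/n+m^{k-1}(k!\rho+\exp(-\eps^2m))$, and~\ref{it:s4} fails with probability at
most $4m^{4k+2}\exp(-\gamma^2m/2)$. The expected numbers of violations
of~\ref{it:s2}, \ref{it:s3}, and~\ref{it:s5} are at most
\[
\eta m^{k+1}=\frac1m\,,\qquad
\sum_{\cC\text{ small}}|\cC|^2\Big(\frac mn\Big)^{2k}\le\frac1m\,,
\qquad\text{and}\qquad 4m^{4k+2}\rho m^k=\frac4m\,.
\]
This proves the claim, and we fix such a set $S$.

Consider a component $K$ of $H[S]$. Order one of its edges, and pass to adjacent
edges of $K$ by replacing one vertex in its coordinate. By~\ref{it:s2}, there is
a single class $\cC(K)$ that contains some ordering of every edge of $K$. If
$\cC(K)$ is small, then by~\ref{it:s3} every edge of $K$ meets all the others.

Now take the one or two components provided by Lemma~\ref{lem:matching} for
$H[S]$, using part~\ref{it:one} for Theorem~\ref{thm:schelp} and
part~\ref{it:two} for Theorem~\ref{thm:lehel}. The large ones among their classes
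form a selection $\cF$. Restrict $w_\cF$ to $S$. For each of these components
whose class is small, raise the weight to $1$ on all vertices of one of its edges.
By~\ref{it:s4} and~\ref{it:s5} we obtain a cover of the union of the components
of size at most $(\mu+\gamma/2)m+2k\le(\mu+\gamma)m$. This contradicts
Lemma~\ref{lem:matching}.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

We begin with the Partition Lemma, which is a simple form of an expander
decomposition.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Among all partitions into monochromatic classes choose one that minimises
\[
\big|\{\text{edges of $\Gamma$ joining different classes}\}\big|
+\frac{\eta}{2n^{k-1}}\sum_{\cC}|\cC|^2 .
\]
The partition into the two colours shows that the minimum is at most
$\eta n^{k+1}$. Splitting a class into $A$ and $B$ changes the expression by
$e_\Gamma(A,B)-\eta|A||B|/n^{k-1}$, and this cannot be negative.
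\end{proof}

A \emph{box with $t$ columns} in a set $\cD\subseteq V^r$ is an $r\times t$ array
of distinct vertices such that every choice of one vertex from each row gives a
member of $\cD$. We use the counting form of a theorem of Erd\H os~\cite{Erdos}.

\begin{lemma}\label{lem:box}
For all $r,t\in\mathbb N$ and $\xi>0$ there is a $\zeta>0$ such that, if $|V|=n$
is large, every $\cD\subseteq V^r$ with $|\cD|\ge\xi n^r$ contains at least
$\zeta n^{rt}$ boxes with $t$ columns.\qed
\end{lemma}

We also use the weak regularity lemma for hypergraphs (see~\cite{Chung}), in its
standard form for two sets of ordered tuples.

\begin{lemma}\label{lem:reg}
For every $\theta>0$ there is a $t_0$ such that, if $|V|=n$ is large, for all
$\cC_1,\cC_2\subseteq V^k$ there is a partition $V=V_0\cup V_1\cup\dots\cup V_t$
with $1/\theta\le t\le t_0$, $|V_0|\le\theta n$, and $|V_1|=\dots=|V_t|$ in which
all but at most $\theta t^k$ of the tuples $(i_1,\dots,i_k)\in[t]^k$ with distinct
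entries are \emph{regular}. This means that for $j=1,2$ and all
$U_h\subseteq V_{i_h}$ with $|U_h|\ge\theta|V_1|$, the densities of $\cC_j$ in
$U_1\times\dots\times U_k$ and in $V_{i_1}\times\dots\times V_{i_k}$ differ by at
most $\theta$.\qed
\end{lemma}

Let $J$ be the graph on the $(k-1)$-subsets of $V$ in which two sets are joined
if they share $k-2$ vertices. It is connected, and its cycle space is generated
by triangles. We include a proof of this known fact in the form in which we need it.

\begin{lemma}\label{lem:johnson}
If $\Psi\colon E(J)\to\mathbb F_2$ sums to zero on every triangle, then there is
a function $h\colon V(J)\to\mathbb F_2$ with $\Psi(f,f')=h(f)+h(f')$ for all
$ff'\in E(J)$.
\end{lemma}

\begin{proof}
Order $V$ and define $h$ along the colexicographic order, with value $0$ on the
first set. Let $f$ be a later set and let $v_0$ be the least vertex outside $f$.
The earlier sets joined to $f$ are the sets $f-u+v$ with $u\in f$, $v\notin f$,
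and $v<u$. Each of them is equal or joined to $f-u+v_0$, and the sets $f-u+v_0$
with $u>v_0$ form a nonempty clique. So these earlier sets induce a connected
graph. By the assumption on triangles, $h(f')+\Psi(f',f)$ takes the same value on
all of them, and we let $h(f)$ be this value.
\end{proof}

\section{The tree of components}\label{sec:tree}

In this section and the next, $H=(V,E)$ is a coloured $k$-graph on $m$ vertices
with $\delta_{k-1}(H)>3m/4$. Thus any four $(k-1)$-sets have a common neighbour,
and any two have more than $m/2$ common neighbours.

Let $T$ be the graph on the components of $H$ in which two distinct components
are joined if they contain adjacent edges. Joined components have different
colours. For almost complete hypergraphs the next lemma is essentially due to Lo
and Pfenninger~\cite[Lemma~3.6]{LP3}. Our proof is a discrete version of the
classical argument that simply connected spaces are unicoherent.

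\begin{lemma}\label{lem:tree}
The graph $T$ is a tree.
\end{lemma}

\begin{proof}
If $ff'\in E(J)$ and $v$ is a common neighbour of $f$ and $f'$, then $f+v$ and
$f'+v$ are adjacent. Since $J$ is connected, it follows that $T$ is connected.

Fix an edge $KK'$ of $T$. We show that it lies on no cycle. All sums below are in
$\mathbb F_2$. For adjacent edges $e$ and $e'$, let $\psi(e,e')=1$ if one of them
is in $K$ and the other in $K'$, and let $\psi(e,e')=0$ otherwise. Three pairwise
adjacent edges belong to at most two components, so
\begin{equation}\label{eq:triangle}
\psi(e_1,e_2)+\psi(e_2,e_3)+\psi(e_3,e_1)=0
\end{equation}
for any such edges. For a $(k-1)$-set $f$ and an edge $e\supseteq f$, let
$\phi(f,e)=1$ if $e\in K'$ and $f$ is also contained in an edge of $K$, and let
$\phi(f,e)=0$ otherwise. Then
\begin{equation}\label{eq:phi}
\psi(e,e')=\phi(f,e)+\phi(f,e')\qquad\text{whenever } e\cap e'=f.
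\end{equation}

Fix a $(k-2)$-set $g$ and consider its link graph, which consists of the pairs
$xy$ with $g+x+y\in E$. For such a pair put
\[
\theta(xy)=\phi(g+x,g+x+y)+\phi(g+y,g+x+y).
\]
By~\eqref{eq:triangle} and~\eqref{eq:phi}, the function $\theta$ sums to zero on
every triangle of the link graph. The four vertices of a $4$-cycle in the link
graph have a common neighbour there. So the $4$-cycle is a sum of four triangles,
and $\theta$ sums to zero on it as well. Consequently, for $f=g+x$ and $f'=g+y$
with $x\ne y$, the value
\[
\Psi(f,f')=\theta(xv)+\theta(vy)=\phi(f,f+v)+\psi(f+v,f'+v)+\phi(f',f'+v)
\]
does not depend on the common neighbour $v$ of $f$ and $f'$. Moreover, if
$e=f\cup f'$ is an edge, then $xyv$ is a triangle, whence
\begin{equation}\label{eq:edge}
\Psi(f,f')=\theta(xy)=\phi(f,e)+\phi(f',e).
\end{equation}

This defines $\Psi$ on all of $E(J)$. For a triangle $f_1f_2f_3$ of $J$ we may
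compute all three values with the same vertex $v$. The edges $f_i+v$ are pairwise
adjacent, so the values sum to zero by~\eqref{eq:triangle}. Let $h$ be given by
Lemma~\ref{lem:johnson}. For $e\in E$ set $h^*(e)=h(f)+\phi(f,e)$, where $f$ is a
$(k-1)$-subset of $e$. By~\eqref{eq:edge} the choice of $f$ does not matter.
By~\eqref{eq:phi} we have $h^*(e)+h^*(e')=\psi(e,e')$ for all adjacent edges.
Hence $h^*$ is constant on every component, and $KK'$ is the only edge of $T$
along which it changes. So $KK'$ lies on no cycle.
\end{proof}

Deleting an edge $KK'$ splits $T$ into two subtrees. Accordingly, every edge of
$H$ lies either on the \emph{$K$-side} or on the \emph{$K'$-side}. If two adjacent
edges lie on different sides, then one of them is in $K$ and the other in $K'$.

\section{Matching Lemma}\label{sec:matching}

We show that a component with a small cover determines a direction in $T$. We
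then study an edge of $T$ whose two ends point at each other. For
$w\colon V\to[0,1]$ and a $(k-1)$-set $f$ let
\[
X_w(f)=\{v\in V\colon w(f)+w(v)\ge1\}.
\]

\begin{dfn}
A $(k-1)$-set $f$ is \emph{$w$-light} if $|X_w(f)|\le m/2$. The \emph{core} of
$w$, denoted by $\core(w)$, is the set of edges $f+v$ such that $f$ is $w$-light
and $v\notin X_w(f)$.
\end{dfn}

Every edge of the core has weight less than $1$. By the codegree condition, every
$w$-light set is contained in an edge of the core.

\begin{lemma}\label{lem:core}
If $w(V)<m/k-2$, then $\core(w)$ is nonempty and connected under adjacency.
\end{lemma}

\begin{proof}
List the vertices by increasing weight and let $f^*$ consist of the first $k-1$.
Let $s\le s'$ be the weights of the vertices in positions $k-1$ and
$\lceil m/2\rceil$. Then $w(V)\ge(m/2-k)(s+s')$, and therefore
\[
w(f^*)+s'\le(k-1)s+s'\le\frac k2(s+s')\le\frac{k\,w(V)}{m-2k}<1.
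\]
So $f^*$ is $w$-light. A $w$-light set $f$ remains $w$-light when a vertex of
$f\smallsetminus f^*$ is replaced by a vertex of $f^*\smallsetminus f$. Hence the
$w$-light sets induce a connected subgraph of $J$. If two of them, $f$ and $f'$,
are joined in $J$, then one of $X_w(f)$ and $X_w(f')$ contains the other. So $f$
and $f'$ have a common neighbour $v$ outside both, and $f+v$ and $f'+v$ are
adjacent edges of the core.
\end{proof}

\begin{lemma}\label{lem:point}
Let $K$ be a component that has a cover of size less than $m/k-2$. Then there is
an edge $KK'$ of $T$ such that for every cover $w$ of $K$ of size less than
$m/k-2$, the core of $w$ lies on the $K'$-side.
\end{lemma}

\begin{proof}
The core of such a cover is disjoint from $K$. By Lemma~\ref{lem:core}, it lies in
a single branch of $T-K$. Membership in the core is witnessed by finitely many
strict inequalities, so an edge of $\core(w)$ stays in the core under small
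perturbations of $w$. Thus the branch is a locally constant function of $w$. Since
the covers in question form a convex set, it is constant.
\end{proof}

In this situation we say that $K$ \emph{points at} $K'$. A tree has fewer edges
than vertices. So if every component has a cover of size less than $m/k-2$, then
two components point at each other.

\begin{proof}[Proof of Lemma~\ref{lem:matching}\,\ref{it:two}]
We may assume that every component has a cover of size less than $m/k-2$. Let $K$
and $K'$ point at each other. They have different colours. A cover of $K\cup K'$
of size less than $m/k-2$ would have a nonempty core that lies both on the
$K$-side and on the $K'$-side, which is impossible.
\end{proof}

For the other part we view covers as random variables, as is common in the study
of fractional matchings (see, e.g.,~\cite{AFHRRS}). Below, $\PP$ and $\EE$ refer
to a uniformly random vertex.

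\begin{proof}[Proof of Lemma~\ref{lem:matching}\,\ref{it:one}]
Suppose that every component has a cover of size at most
$(\frac1{k+1}-\gamma)m$. Let $K$ and $K'$ point at each other, and let $w$ and
$w'$ be such covers of $K$ and $K'$, respectively.

Round all weights up to multiples of $1/\lceil4/\gamma\rceil$. Let
$P\subseteq[0,1]^2$ be the set of those values of $(w,w')$ that are now taken by
at least $2k$ vertices, and give all remaining vertices the value $(1,1)$. As $m$
is large, $P$ is nonempty and at most $\gamma m/4$ vertices are affected by the
last step. The new functions, which we still call $w$ and $w'$, are covers of $K$
and $K'$ with
\[
\EE w<\frac1{k+1}\qquad\text{and}\qquad\EE w'<\frac1{k+1}\,.
\]
By Lemma~\ref{lem:point}, $\core(w)$ lies on the $K'$-side and $\core(w')$ lies on
the $K$-side.

\smallskip\noindent\emph{A path between the two cores.}
Choose $\alpha,\alpha'\ge0$ with $\alpha+\alpha'=1$ so that
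\[
c=\min_{q\in P}\,(\alpha q_1+\alpha'q_2)
\]
is as large as possible. Some $p'\in P$ attaining this minimum has $p'_1\le c$.
Indeed, this is clear if $\alpha=1$. If $\alpha<1$ and it fails, then every
minimiser $q$ has $q_1>c\ge q_2$, and a small increase of $\alpha$ would increase
$c$. Similarly, some $p\in P$ attaining the minimum has $p_2\le c$. We allow
$p=p'$.

The function $r=\alpha w+\alpha'w'-c$ is nonnegative on $V$. With
$\sigma=1-(k+1)c$ we obtain
\begin{equation}\label{eq:mean}
0\le\EE r<\frac{\sigma}{k+1}\le\frac\sigma4\,.
\end{equation}
In particular, $\sigma>0$, and the set $D=\{v\colon r(v)\ge\sigma\}$ satisfies
$\PP(D)<1/4$.

Pick distinct vertices $u_1,\dots,u_{k-1}$ of value $p$ and $u'_1,\dots,u'_{k-1}$
of value $p'$. For $0\le i\le k-1$ let
\[
f_i=\{u_1,\dots,u_i,u'_{i+1},\dots,u'_{k-1}\},\qquad
X_i=X_w(f_i),\qquad Y_i=X_{w'}(f_i),
\]
and
\[
a_i=\alpha\big(1-w(f_i)\big)-c,\qquad b_i=\alpha'\big(1-w'(f_i)\big)-c.
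\]
Since $\alpha w(f_i)+\alpha'w'(f_i)=(k-1)c$, we have
\begin{equation}\label{eq:ab}
a_i+b_i=\sigma,\qquad r\ge a_i\text{ on }X_i,\qquad r\ge b_i\text{ on }Y_i.
\end{equation}
Moreover, for $i\ge1$,
\[
\alpha'\big(w'(f_{i-1})-w'(f_i)\big)=\alpha'(p'_2-p_2)=\alpha(p_1-p'_1)
\le\alpha p_1\le c.
\]
So every $v\in X_i\cap Y_{i-1}$ satisfies
\[
r(v)\ge\alpha\big(1-w(f_i)\big)+\alpha'\big(1-w'(f_{i-1})\big)-c
\ge1-(k-1)c-2c=\sigma,
\]
that is,
\begin{equation}\label{eq:XY}
X_i\cap Y_{i-1}\subseteq D.
\end{equation}
The whole situation is symmetric under exchanging $(K,w,\alpha,p)$ with
$(K',w',\alpha',p')$ and $i$ with $k-1-i$.

If $a_i\ge\sigma/2$, then~\eqref{eq:mean}, \eqref{eq:ab}, and Markov's inequality
give $\PP(X_i)<1/2$. We also have $\PP(X_0)<1/2$, because
$1-w(f_0)\ge1-(k-1)c>2/(k+1)$. Together with the symmetric statements this shows
that
\begin{equation}\label{eq:light}
\begin{aligned}
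&f_i\text{ is $w$-light if } a_i\ge\sigma/2\text{ or } i=0,\\
&f_i\text{ is $w'$-light if } b_i\ge\sigma/2\text{ or } i=k-1.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Mixed sets.}
Call a $(k-1)$-set \emph{mixed} if it is contained in edges on both sides. A set
that is both $w$-light and $w'$-light is mixed. If $f_i$ is mixed, then all edges
containing it belong to $K\cup K'$. Since $w$ covers $K$ and $w'$ covers $K'$, all
neighbours of $f_i$ then lie in $X_i\cup Y_i$, and so
\begin{equation}\label{eq:mixed}
\PP(X_i\cup Y_i)>3/4.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\text{if $f_i$ is mixed and $b_i\ge\sigma/2$, then }
\PP(Y_i)<\tfrac14,\quad i\ge1,\quad\text{and}\quad\PP(Y_{i-1})<\tfrac12.
\end{equation}
To see this, we first show $\PP(Y_i\cup D)<1/4$. If $b_i\ge\sigma$, then
$Y_i\subseteq D$ and there is nothing to prove. Otherwise $0<a_i\le b_i<\sigma$,
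and~\eqref{eq:ab} yields
\[
r\ge a_i\mathbf 1_{X_i\cup Y_i}+(b_i-a_i)\mathbf 1_{Y_i\cup D}.
\]
If $\PP(Y_i\cup D)\ge1/4$, then by~\eqref{eq:mixed} we would get
$\EE r\ge3a_i/4+(b_i-a_i)/4\ge\sigma/4$, contrary to~\eqref{eq:mean}. Hence
$\PP(Y_i\cup D)<1/4$. Now~\eqref{eq:mixed} gives $\PP(X_i)>1/2$, so $i\ne0$.
Finally, by~\eqref{eq:XY}, the set $Y_{i-1}$ is contained in the union of
$Y_i\cup D$ and the complement of $X_i\cup Y_i$. Both of these sets have measure
less than $1/4$, which completes the proof of~\eqref{eq:claim}.

\smallskip\noindent\emph{The crossing.}
If $b_0\ge\sigma/2$, then $f_0$ is mixed by~\eqref{eq:light}, which
contradicts~\eqref{eq:claim}. So $a_0>\sigma/2$ and, by symmetry,
$b_{k-1}>\sigma/2$. Thus there is an $i\ge1$ with $a_{i-1}\ge\sigma/2$ and
$b_i\ge\sigma/2$. For this index $f_{i-1}$ is $w$-light and $f_i$ is $w'$-light.

Assume that $f_i$ is mixed. Then $\PP(Y_{i-1})<1/2$ by~\eqref{eq:claim}. So
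$f_{i-1}$ is $w'$-light too, and hence it is mixed. The symmetric version
of~\eqref{eq:claim} gives $\PP(X_{i-1})<1/4$. Therefore
$\PP(X_{i-1}\cup Y_{i-1})<3/4$, contrary to~\eqref{eq:mixed}. So $f_i$ is not
mixed and, by symmetry, neither is $f_{i-1}$.

It follows that all edges containing $f_{i-1}$ lie on the $K'$-side and all edges
containing $f_i$ lie on the $K$-side. For every common neighbour $v$ of these two
sets, the adjacent edges $f_{i-1}+v$ and $f_i+v$ thus belong to $K'$ and $K$,
respectively. Hence $v\in Y_{i-1}\cap X_i\subseteq D$. But there are more than
$m/2$ common neighbours, while $\PP(D)<1/4$. This contradiction concludes the proof.
\end{proof}

\section{Connecting Lemma}\label{sec:connecting}

In this section $H=(V,E)$ is a coloured $k$-graph on $n$ vertices and $\cC$ is a
monochromatic set of ordered edges. For $e,f\in\cC$ we write $e\to f$ if the
concatenation of $e$ and $f$ is a tight path in the colour of $\cC$. A
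\emph{chain} is a sequence $e_1\to\dots\to e_r$ of pairwise disjoint members of
$\cC$. Its concatenation is a tight path on $kr$ vertices, since any $k$
consecutive vertices lie within two consecutive members. The next definition
adapts the connectable pairs of~\cite{APS}.

\begin{dfn}
An ordered edge $e\in\cC$ is \emph{$\beta$-connectable} in $\cC$ if each of the
sets $\{f\in\cC\colon e\to f\}$ and $\{f\in\cC\colon f\to e\}$ has at least
$\beta n^k$ elements.
\end{dfn}

\begin{lemma}\label{lem:chain}
Let $\xi\in(0,1]$, let $\beta=(\xi/8k)^k$, and let $n$ be sufficiently large. Every
$\cD\subseteq\cC$ with $|\cD|\ge\xi n^k$ contains a chain with at least $\beta n$
members, all of which are $\beta$-connectable in $\cC$.
\end{lemma}

\begin{proof}
A \emph{line} is a set of $n$ tuples that agree outside one coordinate. As long as
some line contains at least one but fewer than $\xi n/2k$ members of $\cD$, delete
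these members. There are $kn^{k-1}$ lines, so a nonempty set $\cD'$ remains.

Let $e\in\cD'$ and let $F\supseteq e$ be a set of at most $\xi n/8k$ vertices. We
replace the coordinates $1,\dots,k$ of $e$ in turn by distinct vertices outside
$F$, staying in $\cD'$ throughout. There are at least $\xi n/4k$ choices in each
step, and every resulting $f$ satisfies $e\to f$. Replacing the coordinates in the
opposite order gives as many $f$ with $f\to e$. So all members of $\cD'$ are
$\beta$-connectable, and the chain can be built greedily.
\end{proof}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
For all $\eta,\beta>0$ there are $L\in\mathbb N$ and $\alpha>0$ such that the
following holds for sufficiently large $n$. If $\cC$ is $\eta$-linked and $e,e'$
are $\beta$-connectable in $\cC$, then there are at least $\alpha n^{kL}$ chains
$f_1\to\dots\to f_L$ in $\cC$ with $e\to f_1$ and $f_L\to e'$.
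\end{lemma}

\begin{proof}
Put $\delta=\eta\beta^2/4$, $M=\lceil k/\delta\rceil$, and $L=M+1$. The implicit
constants below depend only on $k$, $\eta$, and $\beta$. The sets
\[
P=\{f\in\cC\colon e\to f\}\qquad\text{and}\qquad P'=\{f\in\cC\colon f\to e'\}
\]
have at least $\beta n^k$ elements each. Let $P_0=P$. Obtain $P_{j+1}$ from $P_j$
by adding all members of $\cC$ that are joined in $\Gamma$ to at least $\delta n$
members of $P_j$.

As long as $|P_j\cap P'|<\beta n^k/2$, linkedness gives
$e_\Gamma(P_j,\cC\smallsetminus P_j)\ge2\delta n^{k+1}$. At most $\delta n^{k+1}$
of these edges end outside $P_{j+1}$, and $\Gamma$ has maximum degree at most $kn$.
So $|P_{j+1}|\ge|P_j|+\delta n^k/k$. It follows that $|P_M\cap P'|\ge\beta n^k/2$.

By induction on $j\le M$ and the pigeonhole principle, for every $f\in P_j$ there
is an $s\le j$ such that at least $(\delta n/M)^s$ walks of length $s$ in
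$\Gamma[\cC]$ lead from $P$ to $f$. Hence, for some $s\le M$, there are
$\Omega(n^{k+s})$ walks $e_0,\dots,e_s$ in $\Gamma[\cC]$ from $P$ to $P'$. We may
assume that they all change the same sequence of coordinates. Encode such a walk by
the $k$ vertices of $e_0$ followed by the $s$ vertices that enter. Then each $e_j$
is read off from a fixed $k$-tuple $I_j$ of positions in the code.

By Lemma~\ref{lem:box}, the set of codes contains $\Omega(n^{(k+s)L})$ boxes with
$L$ columns. Given a box and $j\in[L]$, let $f_j$ consist of the entries of column
$j$ in the rows $I_{\min\{j-1,s\}}$. Then $f_1,\dots,f_L$ are pairwise disjoint
members of $\cC$ with $f_1\in P$ and $f_L\in P'$. The tuples of rows used by $f_j$
and $f_{j+1}$ differ in at most one coordinate. So any $k$ consecutive vertices in
the concatenation of $f_j$ and $f_{j+1}$ occupy exactly the rows of one of these
two tuples, and therefore they form an edge in the colour of $\cC$. Thus
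$f_1\to\dots\to f_L$ is a chain of the required kind. Every chain arises from at
most $n^{(k+s)L-kL}$ boxes, and the lemma follows.
\end{proof}

\section{Proof of the Cycle Lemma}\label{sec:cycles}

We cover many vertices by boundedly many chains, and we join these chains through a
random reservoir.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $\lambda=\gamma/4$ and $\theta=\min\{\lambda,\rho/(k^2+k+6)\}$, and let $t_0$
be given by Lemma~\ref{lem:reg}. Set
\[
\xi=\theta\Big(\frac{\theta}{2t_0}\Big)^k\qquad\text{and}\qquad
\beta=\Big(\frac{\xi}{8k}\Big)^k.
\]
Take $L$ and $\alpha$ from Lemma~\ref{lem:connect}, and let $n$ be sufficiently
large.

Apply Lemma~\ref{lem:reg} to $\cC_1$ and $\cC_2$. Call a regular tuple
$\tau\in[t]^k$ \emph{useful} if $\cC_1$ or $\cC_2$ has density at least $2\theta$
on it, and fix one such set $\cC(\tau)$. A member of $\cC_1\cup\cC_2$ that does not
lie on a useful tuple meets $V_0$, has two vertices in the same part, lies on an
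irregular tuple, or lies on a tuple where both densities are below $2\theta$. So
there are at most $(k+k^2+1+4)\theta n^k<\rho n^k$ such members.

Let $y\colon[t]\to[0,1]$ be a smallest cover of the useful tuples, and let $\nu$ be
its size. Give the vertices of $V_i$ the weight $y(i)$ for $i\in[t]$, and those of
$V_0$ the weight $0$. Then fewer than $\rho n^k$ members of $\cC_1\cup\cC_2$ have
weight less than $1$, so our assumption implies $\nu|V_1|>\mu n$. By linear
programming duality there are reals $x_\tau\ge0$, indexed by the useful tuples, with
\[
\sum_\tau x_\tau=\nu\qquad\text{and}\qquad
\sum_{\tau\ni i}x_\tau\le1\quad\text{for all } i\in[t].
\]

Next, put every vertex into a set $R$ independently with probability $\lambda$. One
vertex changes the number of chains with $L$ members inside $R$ by at most
$kLn^{kL-1}$. Hence Azuma's inequality and a union bound show that we can fix $R$
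with the following two properties. First, $|R\cap V_i|\le2\lambda|V_1|$ for all
$i\in[t]$. Second, for $j=1,2$ and any two $\beta$-connectable members of $\cC_j$,
at least $\lambda^{kL}\alpha n^{kL}/2$ of the chains from Lemma~\ref{lem:connect}
lie inside $R$.

We now treat the useful tuples one after another. For each $\tau$ we choose chains
in $\cC(\tau)$ that lie on $\tau$, avoid $R$ and all earlier chains, and have
exactly $\lfloor(1-3\lambda)x_\tau|V_1|\rfloor$ members in total. At all times
every part $V_i$ has at least $\lambda|V_1|\ge\theta|V_1|$ unused vertices outside
$R$. By regularity, at least $\xi n^k$ members of $\cC(\tau)$ on $\tau$ consist of
such vertices. So Lemma~\ref{lem:chain} always supplies a further chain with at
least $\beta n$ members, all of them $\beta$-connectable. Only the last chain for
each $\tau$ has to be shortened. Altogether we obtain $p\le t_0^k+1/\beta$ disjoint
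chains, and the total number of their members is at least
\begin{equation}\label{eq:total}
(1-3\lambda)\nu|V_1|-t_0^k\ge(\mu-\gamma/k)n.
\end{equation}

For $j=1,2$, arrange the chains that belong to $\cC_j$ in a cyclic order. Join the
last member of each of them to the first member of the next by a chain with $L$
members inside $R$. Only boundedly many connections are needed, and a given vertex
lies in only $O(n^{kL-1})$ candidates. So the connections can be chosen disjointly.
By~\eqref{eq:total}, the two resulting cycles cover at least $(k\mu-\gamma)n$
vertices.

Finally, let $\cC_2$ be empty and let $\ell=kr$ with $2\le r\le(\mu-\gamma/k)n$. If
$r\ge p(L+1)$, then before connecting we shorten the $p$ chains, keeping them
nonempty, until they have $r-pL$ members in total. Their ends are still
$\beta$-connectable, and the resulting cycle has length $\ell$. Otherwise $r$ is
bounded. Our assumption with $w=0$ gives $|\cC_1|\ge\rho n^k$, so by
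Lemma~\ref{lem:box} there is a box with $r$ columns in $\cC_1$. Reading it column by
column yields a tight cycle of length $\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Other lengths}
All cycles found here have lengths divisible by $k$. For a general length $\ell$ and
$d=\gcd(k,\ell)$, Haxell et al.~\cite{HLPRRS} conjectured that the Ramsey number of
the tight cycle is $(1+1/d+o(1))\ell$. Theorem~\ref{thm:schelp} shows that for $d=k$
this number of vertices suffices in every host with relative codegree above $3/4$.
For graphs the same is true for odd cycles~\cite{BLSSW}.

\begin{problem}
Let $d=\gcd(k,\ell)<k$ and let $\ell$ be large. Does every coloured $k$-graph $H$ on
$n\ge(1+1/d+\eps)\ell$ vertices with $\delta_{k-1}(H)\ge(3/4+\eps)n$ contain a
monochromatic tight cycle of length $\ell$?
\end{problem}

For this one has to find a component with a large fractional matching in which the
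vertices of an edge can also be reordered. The turns of~\cite{APS} seem to be the
natural tool.

\subsection{Fewer uncovered vertices}
For $k\ge3$ even complete $k$-graphs need not have a partition into a red and a blue
tight cycle (see~\cite{LP1}). So the literal analogue of Letzter's theorem is false,
but the error term in Theorem~\ref{thm:lehel} may be far from optimal.

\begin{problem}
Suppose that $\delta_{k-1}(H)\ge(3/4+\eps)n$. Can the two cycles in
Theorem~\ref{thm:lehel} be chosen to miss only a bounded number of vertices?
\end{problem}

\end{document}
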